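\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\title{Optimal Privacy Amplification by Shuffling\\ via Bernoulli Coupling and Rate Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the differential privacy guarantee obtained when $n$ users are queried in a uniformly random order by $\eps_0$-locally private randomizers, which may be chosen adaptively. We first prove that the \emph{stronger clone} bound of Feldman, McMillan and Talwar holds for all such protocols. This statement was left open when a gap was found in its original proof. Our argument treats the anonymous positions as a sample drawn without replacement, and rewrites its law exactly in terms of Bernoulli sampling. We then go beyond that bound. For every $n\ge2$ and every $\delta$, we determine the optimal worst-case privacy parameter $\eps$ up to an additive $3e^{4\eps_0}/n$, through a recursion involving only binary and ternary randomized response. As consequences, we identify the exact large deviation rate function of the worst-case privacy profile, and the sharp leading constants for approximate and R\'enyi differential privacy. These constants are attained by binary randomized response when $\eps_0\le\log 2$, and by ternary randomized response when $\eps_0\ge\log2$.
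\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $x_1,\dots,x_n$ be the private inputs of $n$ users, and fix $\eps_0>0$. A \emph{shuffled protocol} draws a hidden uniform permutation $\pi$ of $[n]=\{1,\dots,n\}$ and publishes a transcript $Z^n=(Z_1,\dots,Z_n)$ generated by
\[
Z_i\sim R_i(\,\cdot\mid Z^{i-1},x_{\pi(i)}),\qquad i\in[n].
\]
Each randomizer is $\eps_0$-locally differentially private ($\eps_0$-LDP), meaning that $R_i(z\mid h,x)\le e^{\eps_0}R_i(z\mid h,x')$ for all messages $z$, histories $h$ and inputs $x,x'$. Thus the users are sampled without replacement (WoR), and each query may depend on earlier answers. Applying one fixed randomizer to every input and then shuffling the messages is a special case.

Write $P_0,P_1$ for the laws of $Z^n$ under two datasets that differ in one input, and define
\begin{equation}\label{eq:profile}
H_\eps(P_0\|P_1)=\sum_z\big(P_0(z)-e^\eps P_1(z)\big)_+,\qquad
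\delta_n^*(\eps)=\sup H_\eps(P_0\|P_1).
\end{equation}
The supremum runs over all input and message spaces, all $\eps_0$-LDP shuffled protocols, and all such pairs of datasets. Then $\eps_n^*(\delta)=\inf\{\eps\ge0:\delta^*_n(\eps)\le\delta\}$ is the smallest $\eps$ for which every shuffled protocol is $(\eps,\delta)$-differentially private. Our goal is to determine it.

The order of magnitude of $\eps_n^*(\delta)$ is known. The smallest general bound proposed for its value is the stronger clone bound of \citet{fmt23}, whose proof turned out to cover only a subclass of randomizers. We prove that bound in full in Theorem~\ref{thm:clone}. We then locate $\eps^*_n(\delta)$ to within $O(1/n)$, uniformly in $\delta$, in Theorems~\ref{thm:lower} and~\ref{thm:upper}, and derive its exact asymptotics in Theorem~\ref{thm:asymp}.

Amplification by shuffling is the basis of the privacy guarantees of systems that collect reports anonymously \citep{bittau17,cheu19,erlingsson19}. Adaptivity is needed to cover iterative methods, such as one pass of stochastic gradient descent over shuffled data. Constants matter in these applications, because the number of users needed to certify a given $\eps$ scales with the square of the leading constant.

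\section{Preliminaries}
\label{sec:prelim}

Throughout, we write
\[
q=e^{\eps_0},\qquad t=e^{\eps},\qquad A=q-t,\qquad B=tq-1 .
\]
Since $P_0\le qP_1$, we have $\delta_n^*(\eps)=0$ for $\eps\ge\eps_0$. We therefore assume $1\le t\le q$ unless stated otherwise. Message spaces are taken to be countable. For standard Borel spaces, the proofs apply after replacing masses by densities with respect to the randomizer at one fixed input, and sums by integrals.

We call user $1$ the \emph{target}; its input is $x^0$ under $P_0$ and $x^1$ under $P_1$. Users $2,\dots,n$ form the \emph{crowd}. For a transcript $z$ of positive probability, set
\[
a_i=R_i(z_i\mid z^{i-1},x^0),\qquad b_i=R_i(z_i\mid z^{i-1},x^1),\qquad M_{ik}=R_i(z_i\mid z^{i-1},x_k)\quad(2\le k\le n).
\]
For each $i$, these numbers are positive and lie within a factor $q$ of one another. Given $z^{i-1}$, each is a probability mass function in $z_i$. Let $m_i$ be the permanent of the $(n-1)\times(n-1)$ matrix obtained by deleting row $i$ of $(M_{ik})$. Summing over the position of the target gives
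\begin{equation}\label{eq:lik}
P_0(z)=\frac1{n!}\sum_{i=1}^na_im_i,\qquad P_1(z)=\frac1{n!}\sum_{i=1}^nb_im_i .
\end{equation}
The permanents $m_i$ carry the dependence created by WoR sampling. One of our ways of removing it is related to the following identity.

\begin{fact}[Bernoulli coupling; \citealp{hajek60}]\label{fact:coupling}
Let $J_1,\dots,J_n$ be i.i.d.\ $\mathrm{Bernoulli}(\beta)$ with $\beta\in(0,1)$, and let $S=\sum_iJ_i$. Given $S=s$, the set $\{i:J_i=1\}$ is a uniform WoR sample of size $s$ from $[n]$.
\end{fact}

\citet{sr26} use this identity to move the construction of WoR confidence intervals to a model with independent coordinates, and they describe the best possible width through an inverse rate function. We carry the latter description over to privacy in Theorem~\ref{thm:asymp}(iii), and Lemma~\ref{lem:bernoulli} resembles their use of the identity. Their sample size is fixed, and the change of measure costs a factor of order $\sqrt n$. In our problem, the relevant sample is a set of ``anonymous'' positions, whose size in the simplest case is $1+\mathrm{Binomial}(n-1,\beta)$. By Fact~\ref{fact:coupling}, its density with respect to Bernoulli sampling is
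\begin{equation}\label{eq:sizebias}
\frac{\binom{n-1}{S-1}\beta^{S-1}(1-\beta)^{n-S}}{\binom nS\beta^S(1-\beta)^{n-S}}=\frac1{n\beta}\sum_{i=1}^nJ_i .
\end{equation}
This density is linear in the indicators, so we can keep it exactly. Lemma~\ref{lem:bernoulli} shows that the linear structure survives when $\beta$ changes adaptively from round to round.

\paragraph{Prior Work.}
\citet{erlingsson19} proved the first amplification theorem for adaptive protocols, and \citet{cheu19} analyzed shuffled binary randomized response. For a fixed nonadaptive randomizer, \citet{balle19} isolated a \emph{privacy blanket}, a component of the message law common to all inputs. They used it to bound $H_\eps$ by the expected positive part of an i.i.d.\ sum. R\'enyi bounds were obtained by \citet{girgis21}.

\citet{fmt21} obtained the optimal order of magnitude by comparing an arbitrary adaptive protocol with the following pair.

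\begin{definition}[Clone pair]\label{def:clone}
Fix $\beta\in(0,1)$. Each crowd member independently emits $0$, $1$ or $\bot$ with probabilities $\beta/2$, $\beta/2$ and $1-\beta$. For $b\in\{0,1\}$, the target independently emits $b$ with probability $q/(q+1)$, and $1-b$ otherwise. We denote by $K_b^\beta$ the law of the total numbers $(N_0,N_1)$ of zeros and ones.
\end{definition}

They showed that $(P_0,P_1)$ is always a post-processing of the clone pair with $\beta=1/q$. \citet{fmt23} stated the same result with $\beta=2/(q+1)$, which nearly doubles the effective size of the crowd for large $q$, and compared it numerically with binary and ternary randomized response. An erratum in the arXiv version of that paper restricts the result to a subclass of randomizers. To our knowledge, the general statement has remained open. The bounds of \citet{wang24} build on the same reduction. \citet{su25} discuss the gap, and show that for a given randomizer the blanket is the best decomposition of this kind. Asymptotic analyses for a fixed nonadaptive randomizer appear in \citet{takagi26} and \citet{shvets26}. Our concern is the worst case over all randomizers, adaptive strategies and datasets.

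\paragraph{Overview of Our Results.}
The work above leaves the following question.
\begin{quote}
Does the stronger clone bound hold for every shuffled protocol, and what is the best bound that does?
\end{quote}
Theorem~\ref{thm:clone} answers the first part affirmatively. For the second, we define an explicit quantity $V_n(\eps)$ and prove that
\[
V_n(\eps)\le\delta_n^*(\eps)\qquad\text{and}\qquad\delta^*_n(\eps+\eta_n)\le e^{\eta_n}V_n(\eps),\qquad\text{where }\eta_n=3q^3/n .
\]
For fixed $\eps_0$, if $\sqrt n\,\delta_n\to0$ and $\log(1/\delta_n)=o(n)$, it follows that
\begin{equation}\label{eq:headline}
\eps_n^*(\delta_n)\sim\sqrt{\frac{2\kappa}{n}\log\frac1{\sqrt n\,\delta_n}},\qquad\text{where}\quad
\kappa=(q-1)^2\max\Big\{\frac1q,\frac2{q+2}\Big\}.
\end{equation}
This constant is strictly smaller than the one given by the stronger clone bound, for every $\eps_0>0$.

\section{Main Results}
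\label{sec:main}

Three randomizers on the input set $\{0,1,2\}$ govern the problem. Recall that $k$-ary randomized response reports its input with probability $q/(q+k-1)$, and each other symbol with probability $1/(q+k-1)$. For $j\in\{0,1\}$, let $W_j$ replace the input $2$ by $j$ and then apply binary randomized response. Let $W_2$ be ternary randomized response.

\begin{definition}\label{def:value}
Let $\nu_j$ be the law of $G=\big(W_j(Y\mid0)-tW_j(Y\mid1)\big)/W_j(Y\mid2)$ when $Y\sim W_j(\cdot\mid2)$. Writing $\langle x\rangle$ for the unit mass at $x$,
\[
\nu_0=\frac{q\langle A/q\rangle+\langle-B\rangle}{q+1},\qquad
\nu_1=\frac{\langle A\rangle+q\langle-B/q\rangle}{q+1},\qquad
\nu_2=\frac{\langle A\rangle+\langle-B\rangle+q\langle(1-t)/q\rangle}{q+2}.
\]
Each has mean $1-t$. Define the \emph{value} $V_n(\eps)=v_n(0)/n$, where
\begin{equation}\label{eq:bellman}
v_0(s)=s_+,\qquad v_{m+1}(s)=\max_{j\in\{0,1,2\}}\E_{\nu_j}\,v_m(s+G).
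\end{equation}
Define the \emph{rate function} by
\[
I(\eps)=-\inf_{\lambda\ge0}\Lambda_\eps(\lambda),\qquad\text{where}\quad\Lambda_\eps(\lambda)=\max_{j\in\{0,1,2\}}\log\E_{\nu_j}e^{\lambda G}.
\]
\end{definition}

The three laws have at most five atoms in total, so evaluating $V_n$ takes polynomially many arithmetic operations in $n$. Evaluating $I$ is a one-dimensional convex program.

\subsection{Lower Bound}

\begin{theorem}[Profile lower bound]\label{thm:lower}
For all $n\ge1$ and $0\le\eps\le\eps_0$, some shuffled protocol with three inputs and three messages has $H_\eps(P_0\|P_1)=V_n(\eps)$. In particular, $\delta_n^*(\eps)\ge V_n(\eps)$.
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:lower}.}
Give the whole crowd the input $2$. The permanents in~\eqref{eq:lik} then factor, and $nH_\eps$ is the expected positive part of a sum whose increments have laws $\nu_j$ chosen by the protocol. Recursion~\eqref{eq:bellman} makes these choices optimally. The details are in Appendix~\ref{app:lower}.

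\subsection{The Stronger Clone Bound for General Randomizers}

\begin{theorem}[Stronger clone bound]\label{thm:clone}
Let $\beta=2/(q+1)$. For every $n\ge1$, every adaptive $\eps_0$-LDP shuffled protocol, every pair of datasets differing in one input, and every $\eps\ge0$,
\[
H_\eps(P_0\|P_1)\le H_\eps(K_0^\beta\|K_1^\beta).
\]
Moreover, there is a single Markov kernel that maps $K_0^\beta$ to $P_0$ and $K_1^\beta$ to $P_1$. Hence the same comparison holds for every divergence satisfying the data processing inequality.
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:clone}.}
We split the message law of each crowd member into the common part $\max(a_i,b_i)/q$ and a remainder. An adaptive version of~\eqref{eq:sizebias} then bounds $nH_\eps$ by $\E(\sum_iG_i)_+$, in a model where each position is made anonymous by a fresh Bernoulli draw. Given the past, $G_i$ has mean $1-t$, lies in $[-B,A]$, and vanishes with probability at least $1-\beta$. Among all such laws, the one arising from the clone pair is largest in convex order. We never construct the kernel directly: we compare one $\eps$ at a time and apply Blackwell's theorem. The details are in Appendix~\ref{app:clone}.

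\begin{remark}
The bound equals $\delta^*_n(\eps)$ whenever $(n-1)A\le B$. Indeed, only $N_1=0$ then contributes to~\eqref{eq:cloneH} below, which gives the value $Aq^{n-1}/(q+1)^n$. Using $W_0$ in every round of the construction for Theorem~\ref{thm:lower}, the all-zero transcript alone contributes this amount.
\end{remark}

\subsection{A Matching Upper Bound}

The proof of Theorem~\ref{thm:clone} discloses the identities of the non-anonymous users, and in general this loses a constant factor. Our next result avoids the loss. It shows that crowds with differing inputs, and randomizers with large alphabets, worsen the privacy parameter of Theorem~\ref{thm:lower} by at most $O(1/n)$.

\begin{theorem}[Profile upper bound]\label{thm:upper}
Let $n\ge2$ and $\eta_n=3q^3/n$. For all $0\le\eps\le\eps_0$,
\begin{equation}\label{eq:upper}
\delta_n^*(\eps+\eta_n)\le e^{\eta_n}V_n(\eps).
\end{equation}
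Consequently, with $\eps_n^V(\delta)=\inf\{\eps\in[0,\eps_0]:V_n(\eps)\le\delta\}$, we have for all $\delta\in[0,1]$
\begin{equation}\label{eq:sandwich}
\eps_n^V(\delta)\;\le\;\eps_n^*(\delta)\;\le\;\eps_n^V(\delta)+\frac{3e^{4\eps_0}}n .
\end{equation}
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:upper}.}
We give the target the input of a random crowd member, and consider the sum over rounds of $(a_i-tb_i)/M_{i\pi(i)}$. Given $\pi$, each increment involves only three inputs, and Lemma~\ref{lem:extremal} bounds the expected positive part of the sum by $nV_n(\eps)$. Averaging over $\pi$ for a fixed transcript recovers $P_0-tP_1$ in the form~\eqref{eq:lik}, except that each $m_i$ acquires a weight $\omega_i$. Lemma~\ref{lem:minors} shows that a matrix of permanental minors is within a factor $e^{\eta_n}$ of having rank one, so the weights are nearly equal. The details are in Appendix~\ref{app:upper}.

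\subsection{Sharp Constants and the Rate Function}

Let $D_\alpha$ denote the R\'enyi divergence of order $\alpha$, let $\xi$ be a standard Gaussian variable, and recall $\kappa$ from~\eqref{eq:headline}.

\begin{theorem}[Exact asymptotics]\label{thm:asymp}
Fix $\eps_0>0$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] For every $u\ge0$, we have $\sqrt n\,\delta_n^*(u/\sqrt n)\to\E(\sqrt\kappa\,\xi-u)_+$.
\item[(ii)] If $\eps_n\to0$ and $\sqrt n\,\eps_n\to\infty$, then $\log\big(\sqrt n\,\delta_n^*(\eps_n)\big)\sim-n\eps_n^2/(2\kappa)$. Consequently, \eqref{eq:headline} holds whenever $\sqrt n\,\delta_n\to0$ and $\log(1/\delta_n)=o(n)$.
\item[(iii)] For every $\eps\in(0,\eps_0)$, we have $-\frac1n\log\delta_n^*(\eps)\to I(\eps)$. The function $I$ is strictly increasing on $(0,\eps_0)$, and $\eps_n^*(e^{-nr})\to I^{-1}(r)$ for every $r\in I((0,\eps_0))$.
\item[(iv)] For every $\alpha>1$, we have $n\sup D_\alpha(P_0\|P_1)\to\alpha\kappa/2$, with the supremum as in~\eqref{eq:profile}.
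\end{enumerate}
Each limit is attained by using one fixed randomizer in all rounds. In (i), (ii) and (iv), it can be taken to be binary randomized response if $\eps_0\le\log2$, and ternary randomized response if $\eps_0\ge\log2$.
\end{theorem}

The proof is in Appendix~\ref{app:asymp}. The last assertion shows that adaptivity costs no privacy to first order in the worst case.

\paragraph{Comparison with \citet{fmt21,fmt23}.}
The proof of (ii) also applies to a clone pair, for which $nH_\eps$ is the expected positive part of an i.i.d.\ sum. It yields~\eqref{eq:headline} with $\kappa$ replaced by $4(q-1)^2/(\beta(q+1)^2)$. The table lists the resulting constants, and the limiting ratio of each bound on $\eps$ to the optimum $\eps^*_n(\delta_n)$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Bound & constant$/(q-1)^2$ & $\eps_0=\log2$ & $\eps_0=2$ & $\eps_0=4$\\
\midrule
Clone pair, $\beta=1/q$ \citep{fmt21} & $4q/(q+1)^2$ & 1.333 & 1.404 & 1.414\\
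Clone pair, $\beta=2/(q+1)$ (Theorem~\ref{thm:clone}) & $2/(q+1)$ & 1.155 & 1.058 & 1.009\\
Theorem~\ref{thm:upper} & $\max\{1/q,\,2/(q+2)\}$ & 1 & 1 & 1\\
\bottomrule
\end{tabular}
\end{center}
Our two upper bounds complement each other. The error term in Theorem~\ref{thm:upper} grows quickly with $\eps_0$. For large $\eps_0$, Theorem~\ref{thm:clone} has no error term and nearly the optimal constant.

\section{Conclusion}

We proved the stronger clone bound for all adaptive pure LDP protocols, by expressing WoR sampling of the users as an exact reweighting of Bernoulli sampling. We also determined the optimal amplification bound up to $3e^{4\eps_0}/n$, together with its leading constants and its rate function.

We have not determined whether $\delta^*_n=V_n$ holds exactly for every $n$, and we have not optimized the dependence of the error term on $\eps_0$. Other natural directions are approximately private local randomizers, and protocols that make several passes over the data.

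\appendix

\section{Additional Background}
\label{app:background}

We use four classical results.

\begin{fact}[\citealp{blackwell53}]\label{fact:blackwell}
Suppose that $H_\eps(P_0\|P_1)\le H_\eps(K_0\|K_1)$ and $H_\eps(P_1\|P_0)\le H_\eps(K_1\|K_0)$ for all $\eps\ge0$. Then some Markov kernel maps $K_0$ to $P_0$ and $K_1$ to $P_1$.
\end{fact}

For positive vectors $x,y$ and a positive matrix $F$, define
\[
d(x,y)=\max_{i,j}\log\frac{x_iy_j}{y_ix_j},\qquad\Delta(F)=\max_{i,j,k,l}\log\frac{F_{ik}F_{jl}}{F_{il}F_{jk}} .
\]

\begin{fact}[\citealp{birkhoff57}]\label{fact:birkhoff}
For every positive matrix $F$ and positive vectors $x,y$, we have $d(Fx,Fy)\le\tanh(\Delta(F)/4)\,d(x,y)$.
\end{fact}

\begin{fact}[Kolmogorov's lower bound; \citealp{stout74}, Theorem 5.2.2]\label{fact:kolmogorov}
For each $n$, let $T_n$ be a sum of $n$ i.i.d.\ centered variables, bounded by a constant independent of $n$, whose variance tends to $\sigma^2>0$. If $y_n/\sqrt n\to\infty$ and $y_n/n\to0$, then $\log\PP(T_n\ge y_n)\ge-(1+o(1))\,y_n^2/(2n\sigma^2)$.
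\end{fact}

\begin{fact}[Cram\'er's theorem; \citealp{dz98}, Section 2.2]\label{fact:cramer}
Let $G_1,G_2,\dots$ be i.i.d.\ with finite support, and let $\Lambda^*(x)=\sup_{\lambda\ge0}\{\lambda x-\log\E e^{\lambda G_1}\}$. On the interval $\E G_1<x<\max G_1$, the function $\Lambda^*$ is continuous and $\frac1n\log\PP(\sum_{i\le n}G_i\ge nx)\to-\Lambda^*(x)$.
\end{fact}

Both upper bounds also use a standard dynamic programming comparison.

\begin{lemma}\label{lem:sequential}
Let $\mathcal N$ be a finite family of finitely supported laws, and define $v_m^{\mathcal N}$ by~\eqref{eq:bellman} with the maximum taken over $\mathcal N$. Let $G_1,\dots,G_n$ be bounded and adapted. Suppose that the conditional law $\mu$ of each $G_i$ given the past always satisfies $\int\varphi\,d\mu\le\max_{\nu\in\mathcal N}\int\varphi\,d\nu$ for all convex $\varphi:\mathbb R\to\mathbb R$. Then $\E(\sum_iG_i)_+\le v^{\mathcal N}_n(0)$.
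\end{lemma}

\begin{proof}
Averages and maxima of convex functions are convex, so each $v_m^{\mathcal N}$ is convex. The hypothesis then makes $v^{\mathcal N}_{n-i}(G_1+\dots+G_i)$, $0\le i\le n$, a supermartingale.
\end{proof}

If $\mathcal N=\{\nu\}$, then $v_n^{\mathcal N}(0)$ is the expected positive part of a sum of $n$ independent draws from $\nu$.

\section{Proof of Theorem~\ref{thm:lower} (Lower Bound on the Profile)}
\label{app:lower}

We use a crowd with identical inputs, as in earlier lower bounds \citep{girgis21,su25}. Take $x^0=0$, $x^1=1$ and $x_2=\dots=x_n=2$. Then $M_{ik}=M_i$ does not depend on $k$, and $m_i=(n-1)!\prod_{j\ne i}M_j$. By~\eqref{eq:lik},
\[
P_0(z)-tP_1(z)=\Big(\prod_{j=1}^nM_j\Big)\,\frac1n\sum_{i=1}^nG_i,\qquad G_i=\frac{a_i-tb_i}{M_i}.
\]
The product is the law of the transcript when all $n$ users hold the input $2$. Under that law,
\begin{equation}\label{eq:homog}
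H_\eps(P_0\|P_1)=\frac1n\,\E\Big(\sum_{i=1}^nG_i\Big)_+ ,
\end{equation}
and $G_i$ has conditional law $\nu_j$ if round $i$ uses $W_j$.

The sum $s=G_1+\dots+G_{i-1}$ is a function of the earlier messages. In round $i$, the protocol may therefore use the $W_j$ that attains the maximum defining $v_{n-i+1}(s)$. With this choice, $v_{n-i}(G_1+\dots+G_i)$ is a martingale, and~\eqref{eq:homog} equals $v_n(0)/n$. \qed

\section{Proof of Theorem~\ref{thm:clone} (Stronger Clone Bound)}
\label{app:clone}

\paragraph{Step 1: Passing to Bernoulli sampling.}
Let $c_i=\max(a_i,b_i)/q$, and let $\beta_i=\sum_{z_i}c_i$, which is a function of $z^{i-1}$. Local privacy gives $M_{ik}\ge c_i$ for every $k$. It also gives $\max(a_i,b_i)\le\frac q{q+1}(a_i+b_i)$, and hence
\begin{equation}\label{eq:mass}
0<\beta_i\le\beta=\frac2{q+1}<1 .
\end{equation}

Define a law $Q$ on sequences $(J_i,L_i,Z_i)_{i\le n}$ as follows. Given the past, draw $J_i\sim\mathrm{Bernoulli}(\beta_i)$.
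\begin{itemize}
\item If $J_i=1$, set $L_i=\star$ and draw $Z_i$ from the mass function $c_i/\beta_i$. We call such a position anonymous.
\item If $J_i=0$, draw $L_i$ uniformly from the labels in $\{2,\dots,n\}$ not yet used, and draw $Z_i$ from the mass function $(M_{iL_i}-c_i)/(1-\beta_i)$.
\end{itemize}
The labels can run out only when $i=n$ and $J_1=\dots=J_n=0$. In that case, set $L_n=1$ and draw $Z_n$ from $a_n$.

\begin{lemma}\label{lem:bernoulli}
For every transcript $z$,
\[
P_0(z)=\E_Q\Big[\mathbf 1\{Z^n=z\}\,\frac1n\sum_{i=1}^nJ_i\frac{a_i}{c_i}\Big],\qquad
P_1(z)=\E_Q\Big[\mathbf 1\{Z^n=z\}\,\frac1n\sum_{i=1}^nJ_i\frac{b_i}{c_i}\Big].
\]
\end{lemma}

For a fixed nonadaptive randomizer, this is essentially the blanket identity of \citet{balle19}; see also \citet{su25}.

\begin{proof}
Call $\ell\in\{\star,2,\dots,n\}^n$ admissible if its entries other than $\star$ are distinct. Let $s(\ell)$ be its number of stars, which is at least $1$, and put
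\[
w(z,\ell)=\prod_{i:\,\ell_i=\star}c_i\prod_{i:\,\ell_i\ne\star}(M_{i\ell_i}-c_i).
\]
Start from
\[
n!\,P_0(z)=\sum_{j=1}^n\;\sum_{\pi:\,\pi(j)=1}a_j\prod_{i\ne j}\big(c_i+(M_{i\pi(i)}-c_i)\big),
\]
and expand the product. To each resulting term, attach the sequence $\ell$ with $\ell_i=\pi(i)$ where the second summand was chosen, and $\ell_i=\star$ elsewhere, including at $j$. The term then equals $w(z,\ell)\,a_j/c_j$. Given an admissible $\ell$ and a starred position $j$, the unused crowd members can be assigned to the other starred positions in $(s(\ell)-1)!$ ways. Hence
\[
P_0(z)=\sum_{\ell\text{ admissible}}\frac{(s(\ell)-1)!}{(n-1)!}\,w(z,\ell)\cdot\frac1n\sum_{j:\,\ell_j=\star}\frac{a_j}{c_j}.
\]
Under $Q$, the $n-s(\ell)$ successive label draws are made from sets of sizes $n-1,n-2,\dots,s(\ell)$. Therefore
\[
Q(Z^n=z,\,L^n=\ell)=\frac{(s(\ell)-1)!}{(n-1)!}\,w(z,\ell).
\]
The remaining outcomes of $Q$ have all $J_i=0$ and contribute nothing. This proves the first identity, and the second follows on replacing $a_j$ by $b_j$.
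\end{proof}

Set $G_i=J_i(a_i-tb_i)/c_i$. We apply Lemma~\ref{lem:bernoulli}, move the positive part inside the expectation, and sum over $z$. This gives
\begin{equation}\label{eq:Qbound}
H_\eps(P_0\|P_1)\le\frac1n\,\E_Q\Big(\sum_{i=1}^nG_i\Big)_+ .
\end{equation}

\paragraph{Step 2: The extremal increment.}
Condition on the past under $Q$. The mean of $G_i$ is $\sum_{z_i}(a_i-tb_i)=1-t$. By~\eqref{eq:mass}, $G_i=0$ with probability at least $1-\beta$. Both $a_i/c_i$ and $b_i/c_i$ lie in $[1,q]$, so $G_i$ lies in $[-B,A]$, an interval that contains $0$. Define
\[
\nu_\star=\tfrac\beta2\langle A\rangle+\tfrac\beta2\langle-B\rangle+(1-\beta)\langle0\rangle .
\]
Its mean is $(A-B)/(q+1)=1-t$.

Let $\varphi$ be convex, and let $h$ be the affine function that agrees with $\varphi$ at $-B$ and $A$. Then $h-\varphi\ge0$ on $[-B,A]$, so
\begin{align*}
\E_Q[\varphi(G_i)\mid\text{past}]&=h(1-t)-\E_Q[(h-\varphi)(G_i)\mid\text{past}]\\
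&\le h(1-t)-(1-\beta)(h-\varphi)(0)=\int\varphi\,d\nu_\star .
\end{align*}
Let $U_n$ be the law of the first two counts $(N_0,N_1)$ of a multinomial vector with $n$ trials and cell probabilities $(\beta/2,\beta/2,1-\beta)$. Lemma~\ref{lem:sequential} with $\mathcal N=\{\nu_\star\}$ and~\eqref{eq:Qbound} yield
\begin{equation}\label{eq:multibound}
H_\eps(P_0\|P_1)\le\frac1n\,\E_{U_n}(AN_0-BN_1)_+ .
\end{equation}

\paragraph{Step 3: Identifying the clone pair.}
Since $\beta/2=1/(q+1)$, conditioning on the symbol of the target gives
\[
K_0^\beta(n_0,n_1)=\frac{q\,U_{n-1}(n_0-1,n_1)+U_{n-1}(n_0,n_1-1)}{q+1}=U_n(n_0,n_1)\,\frac{qn_0+n_1}n .
\]
In the same way, $K_1^\beta(n_0,n_1)=U_n(n_0,n_1)(n_0+qn_1)/n$. It follows that
\begin{equation}\label{eq:cloneH}
H_\eps(K_0^\beta\|K_1^\beta)=\frac1n\,\E_{U_n}(AN_0-BN_1)_+ .
\end{equation}

\paragraph{Completing the proof.}
Equations~\eqref{eq:multibound} and~\eqref{eq:cloneH} prove the inequality for $0\le\eps\le\eps_0$, and its left side vanishes for larger $\eps$. The same bound holds with $x^0$ and $x^1$ exchanged. Also, $H_\eps(K_0^\beta\|K_1^\beta)=H_\eps(K_1^\beta\|K_0^\beta)$ by symmetry. Fact~\ref{fact:blackwell} now provides the kernel. \qed

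\section{Proof of Theorem~\ref{thm:upper} (Matching Upper Bound)}
\label{app:upper}

We need two lemmas, which are proved at the end of this appendix. The first handles a single round.

\begin{lemma}\label{lem:extremal}
Let $r_0,r_1,r_2$ be positive probability mass functions with $r_x\le q\,r_{x'}$ for all $x,x'\in\{0,1,2\}$, and let $1\le t\le q$. For every convex $\varphi:\mathbb R\to\mathbb R$,
\[
\sum_yr_2(y)\,\varphi\Big(\frac{r_0(y)-tr_1(y)}{r_2(y)}\Big)\le\max_{j\in\{0,1,2\}}\int\varphi\,d\nu_j .
\]
\end{lemma}

For a square matrix $M$, let $M^\#_{ik}$ be the permanent of $M$ with row $i$ and column $k$ deleted. The empty permanent is $1$.

\begin{lemma}\label{lem:minors}
Let $M$ be a positive $n\times n$ matrix with $M_{ik}\le qM_{il}$ for all $i,k,l$. Then $\Delta(M^\#)\le3q^3/n$.
\end{lemma}

Lemma~\ref{lem:minors} says that conditioning independent row choices to form a permutation changes their marginals by little more than row and column factors. It is in the spirit of the approximations of \citet{hajek64} for conditioned Bernoulli sampling and of \citet{mccullagh14} for permanents. We need a bound that is uniform over all matrices, because it must hold for every transcript.

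\paragraph{Step 1: A reference model.}
Write $\eta=\eta_n$. For $k\in\{2,\dots,n\}$, let $M^{(k)}$ be the $n\times n$ matrix obtained from $(M_{il})_{i\in[n],\,2\le l\le n}$ by adding a first column equal to column $k$. If the protocol is run with the target holding $x_k$, then $(\pi,Z^n)$ has the mass function
\[
Q_k(\pi,z)=\frac1{n!}\prod_{i=1}^nM^{(k)}_{i\pi(i)} .
\]
Put $G_i^{(k)}=(a_i-tb_i)/M^{(k)}_{i\pi(i)}$. Under $Q_k$, given $\pi$ and $Z^{i-1}$, the message $Z_i$ has mass function $M^{(k)}_{i\pi(i)}$. Thus Lemma~\ref{lem:extremal} applies to the conditional law of $G_i^{(k)}$, and Lemma~\ref{lem:sequential} gives $\E_{Q_k}(\sum_iG_i^{(k)})_+\le nV_n(\eps)$. Define
\[
\Gamma(z)=\frac1{n(n-1)}\sum_{k=2}^n\sum_\pi Q_k(\pi,z)\sum_{i=1}^nG_i^{(k)} .
\]
Moving the positive part inside the sums over $k$ and $\pi$, we obtain
\begin{equation}\label{eq:Gamma}
\sum_z\Gamma(z)_+\le V_n(\eps).
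\end{equation}

\paragraph{Step 2: The weights.}
Fix $z$, and abbreviate $\mu^k_{il}=(M^{(k)})^\#_{il}$, so that $\mu^k_{i1}=m_i$. Grouping the permutations by $l=\pi(i)$ gives
\begin{equation}\label{eq:weights}
\Gamma(z)=\frac1{n!}\sum_{i=1}^n(a_i-tb_i)\,m_i\,\omega_i,\qquad\text{where}\quad
\omega_i=\frac1{n(n-1)}\sum_{k=2}^n\sum_{l=1}^n\frac{\mu^k_{il}}{m_i}.
\end{equation}
Lemma~\ref{lem:minors}, applied to columns $l$ and $1$ of $(M^{(k)})^\#$, shows that
\begin{equation}\label{eq:ratio}
\frac{\mu^k_{il}}{m_i}\le e^\eta\,\frac{\mu^k_{jl}}{m_j}\qquad\text{for all }i,j,k,l .
\end{equation}
Hence $\omega_i\le e^\eta\underline\omega$ for every $i$, where $\underline\omega=\min_j\omega_j$.

Next we bound $\underline\omega$ from below. Let $p_k=\per M^{(k)}$. For $k,l\ge2$, expand $p_k$ along column $l$ and $p_l$ along column $1$:
\[
p_k=\sum_iM_{il}\,\mu^k_{il},\qquad p_l=\sum_iM_{il}\,m_i .
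\]
So $p_k/p_l$ is a weighted average over $i$ of the ratios $\mu^k_{il}/m_i$. By~\eqref{eq:ratio}, each of these ratios is at least $e^{-\eta}p_k/p_l$. For $l=1$, the ratio equals $1$. The Cauchy--Schwarz inequality gives $\sum_{k,l\ge2}p_k/p_l\ge(n-1)^2$, and therefore
\[
\underline\omega\ge\frac{(n-1)+e^{-\eta}(n-1)^2}{n(n-1)}\ge e^{-\eta}.
\]

\paragraph{Completing the proof.}
In~\eqref{eq:weights}, use $\omega_i\ge\underline\omega$ on the terms containing $a_i$, and $\omega_i\le e^\eta\underline\omega$ on those containing $b_i$. By~\eqref{eq:lik},
\[
\Gamma(z)\ge\underline\omega\,\big(P_0(z)-te^\eta P_1(z)\big).
\]
Thus $(P_0(z)-te^\eta P_1(z))_+\le e^\eta\,\Gamma(z)_+$. Summing over $z$ and using~\eqref{eq:Gamma} proves~\eqref{eq:upper}.

The left inequality in~\eqref{eq:sandwich} follows from Theorem~\ref{thm:lower}. For the right one, let $t'\ge1$ and $s\ge0$. Since $P_0-t'P_1\le(q-1)P_1$, at every $z$ with $P_0>t'e^sP_1$ we have
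\[
P_0-t'e^sP_1\le(P_0-t'P_1)-sP_1\le\Big(1-\frac s{q-1}\Big)(P_0-t'P_1)\le e^{-s/(q-1)}(P_0-t'P_1).
\]
Take $t'=te^\eta$ and $s=(q-1)\eta$. This gives $\delta_n^*(\eps+q\eta)\le e^{-\eta}\delta^*_n(\eps+\eta)\le V_n(\eps)$ for all $\eps\in[0,\eps_0]$. The set defining $\eps^V_n(\delta)$ is nonempty because $V_n(\eps_0)=0$. As $q\eta=3e^{4\eps_0}/n$, \eqref{eq:sandwich} follows. \qed

\subsection{Proof of Lemma~\ref{lem:extremal}}

We begin with the reduction to staircase mechanisms of \citet{kov16}. On positive vectors $u=(u_0,u_1,u_2)$, the function $\Phi(u)=u_2\,\varphi((u_0-tu_1)/u_2)$ is convex and positively homogeneous, and hence subadditive. For $T\subseteq\{0,1,2\}$, let $e_T$ be the vector with entries $q$ on $T$ and $1$ elsewhere.

Each vector $r(y)=(r_0(y),r_1(y),r_2(y))$ is a positive multiple of a point of the cube $[1,q]^3$. It is therefore a nonnegative combination of the vertices $e_T$. Summing the coefficients over $y$, we find $w_T\ge0$ with
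\[
\sum_Tw_Te_T=(1,1,1),\qquad\sum_y\Phi(r(y))\le\sum_Tw_T\Phi(e_T).
\]
The first identity forces $\sum_{T\ni x}w_T$ to be the same for $x=0,1,2$. Equivalently, $w_{\{x\}}-w_{\{x\}^c}$ does not depend on $x$. Whatever the sign of this difference, $w$ is then a nonnegative combination of the indicators of the following families of sets:
\begin{itemize}
\item the family $\{\emptyset\}$ and the family $\{\{0,1,2\}\}$;
\item the three complementary pairs $\{\{x\},\{x\}^c\}$;
\item the family of all singletons, and the family of all two-element sets.
\end{itemize}
Each family $\mathcal F$ satisfies $\sum_{T\in\mathcal F}e_T=s_{\mathcal F}(1,1,1)$ for some $s_{\mathcal F}>0$. Hence $\sum_Tw_T\Phi(e_T)$ is a convex combination of the numbers
\[
\frac1{s_{\mathcal F}}\sum_{T\in\mathcal F}\Phi(e_T)=\int\varphi\,d\nu_{\mathcal F}.
\]
Here $\nu_{\mathcal F}$ is a probability law with mean $1-t$, which for each $T\in\mathcal F$ places mass $(e_T)_2/s_{\mathcal F}$ at the following point:
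\[
\begin{array}{c|ccccccc}
T&\{0\}&\{1\}&\{2\}&\{0,1\}&\{0,2\}&\{1,2\}&\emptyset\text{ or }\{0,1,2\}\\\hline
\text{point}&A&-B&(1-t)/q&q(1-t)&A/q&-B/q&1-t
\end{array}
\]
The two families containing $\{0\}$ give $\nu_1$ and $\nu_2$. Every other family gives a law supported in $[-B,A/q]$. By convexity, its integral of $\varphi$ is at most that of the law with the same mean supported on the two endpoints, which is $\nu_0$. \qed

\subsection{Proof of Lemma~\ref{lem:minors}}

Let $c=3q^3$. Up to the order of the columns, the matrices defining $M^\#_{ik}$ and $M^\#_{il}$ differ in one column, by entrywise factors in $[1/q,q]$. Hence $\Delta(M^\#)\le2\eps_0$. This proves the claim whenever $c/n\ge2\eps_0$, which includes all $n\le3$. We now assume $c/n<2\eps_0$ and argue by induction on $n$.

Fix rows $i\ne j$ and columns $k\ne l$. Let $C$ be the $(n-2)\times(n-2)$ matrix left after deleting all four, with rows indexed by $u$ and columns by $v$. For $r\in\{i,j\}$ and $s\in\{k,l\}$, let $T(r,s)$ be the permanent of $C$ with row $r$ and column $s$ restored. Then
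\[
\frac{M^\#_{ik}M^\#_{jl}}{M^\#_{il}M^\#_{jk}}=\frac{T(i,k)\,T(j,l)}{T(i,l)\,T(j,k)} .
\]
Separating the permutations that match $r$ with $s$ gives
\[
T(r,s)=M_{rs}\per C+U(r,s),\qquad\text{where}\quad U(r,s)=\sum_{u,v}M_{rv}M_{us}C^\#_{uv}.
\]
We have $M_{rv}M_{us}\ge q^{-2}M_{rs}M_{uv}$ and $\sum_{u,v}M_{uv}C^\#_{uv}=(n-2)\per C$. Consequently,
\begin{equation}\label{eq:TU}
U(r,s)\le T(r,s)\le\Big(1+\frac{q^2}{n-2}\Big)U(r,s).
\end{equation}

Let $F$ be the matrix with the two rows $(M_{uk})_u$ and $(M_{ul})_u$. Then $\Delta(F)\le2\eps_0$, so
\[
\tanh(\Delta(F)/4)\le\frac{q-1}{q+1}\le1-\frac1q .
\]
Put $X^s_v=\sum_uM_{us}C^\#_{uv}$, so that $F$ maps column $v$ of $C^\#$ to $(X_v^k,X_v^l)$. Any two columns of $C^\#$ are at $d$-distance at most $\Delta(C^\#)$. Fact~\ref{fact:birkhoff} and the induction hypothesis therefore give
\[
\max_v\log\frac{X^k_v}{X^l_v}-\min_v\log\frac{X^k_v}{X^l_v}\le\Big(1-\frac1q\Big)\frac c{n-2}.
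\]
Since $U(r,s)=\sum_vM_{rv}X_v^s$, both $U(i,k)/U(i,l)$ and $U(j,k)/U(j,l)$ are weighted averages of the ratios $X_v^k/X_v^l$. Combining this with~\eqref{eq:TU},
\[
\log\frac{T(i,k)\,T(j,l)}{T(i,l)\,T(j,k)}\le\frac{(1-1/q)c+2q^2}{n-2}=\frac{c-q^2}{n-2}.
\]
Finally, $q^2=e^{2\eps_0}\ge4\eps_0>2c/n$. The right side is thus at most $(c-2c/n)/(n-2)=c/n$. \qed

\section{Proof of Theorem~\ref{thm:asymp} (Exact Asymptotics)}
\label{app:asymp}

The laws $\nu_j$ are supported in $[-q^2,q]$, and their variances $\sigma_j^2(t)$ are continuous in $t$. Direct computation gives
\[
\sigma_0^2(1)=\sigma_1^2(1)=\frac{(q-1)^2}q,\qquad\sigma_2^2(1)=\frac{2(q-1)^2}{q+2}.
\]
Hence $\kappa=\max_j\sigma_j^2(1)$. The maximum is attained at $j^*=0$ if $q\le2$, and at $j^*=2$ if $q\ge2$. By the \emph{static instance} we mean the datasets of Appendix~\ref{app:lower} with $W_{j^*}$ used in every round. For this instance, \eqref{eq:homog} holds with i.i.d.\ $G_i\sim\nu_{j^*}$.

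For $\lambda>0$, we have $s_+\le e^{\lambda s}/\lambda$. Induction in~\eqref{eq:bellman} then gives $v_m(s)\le\lambda^{-1}e^{\lambda s+m\Lambda_\eps(\lambda)}$. Together with~\eqref{eq:upper}, this yields
\begin{equation}\label{eq:chernoff}
\delta_n^*(\eps)\le\frac{e^{\eta_n}}{n\lambda}\exp\big(n\Lambda_{\eps-\eta_n}(\lambda)\big)\qquad\text{for }\eta_n\le\eps\le\eps_0 .
\end{equation}

\paragraph{Part (i).}
Let $\eps=u/\sqrt n$ and $\psi(u)=\E(\sqrt\kappa\,\xi-u)_+$. In the static instance, $n^{-1/2}\sum_iG_i$ converges in law to $\sqrt\kappa\,\xi-u$ and has bounded second moments. So $\sqrt n\,H_\eps(P_0\|P_1)\to\psi(u)$, which is the lower bound.

For the upper bound, note that $H_\eps$ is $1$-Lipschitz in $e^\eps$. By~\eqref{eq:upper},
\[
\delta_n^*(\eps)\le e^{\eta_n}V_n(\eps)+e^\eps(e^{\eta_n}-1)=V_n(\eps)+O(1/n).
\]
We bound $V_n$ by a Lindeberg argument, as in the central limit theorem under variance uncertainty \citep{peng19}. Fix $\gamma>0$ and let $\varphi(x)=\E(x+\gamma\xi)_+$. This function is convex, has a bounded third derivative, and satisfies $x_+\le\varphi(x)\le x_++\gamma$. With $\sigma^2=\max_j\sigma_j^2(t)$, define
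\[
\varphi_m(s)=\E\,\varphi\Big(\frac{s+m(1-t)+\sigma\sqrt m\,\xi}{\sqrt n}\Big).
\]
Then $\varphi_m''\ge0$ and $|\varphi_m'''|=O(n^{-3/2})$. Taylor expansion at $s+1-t$ gives, uniformly in $s$, $m$ and $j$,
\[
\E_{\nu_j}\varphi_m(s+G)\le\varphi_m(s+1-t)+\frac{\sigma^2}2\varphi_m''(s+1-t)+O(n^{-3/2})=\varphi_{m+1}(s)+O(n^{-3/2}).
\]
By induction, $v_m(s)/\sqrt n\le\varphi_m(s)+O(mn^{-3/2})$. Taking $m=n$ and $s=0$ shows that $\limsup\sqrt n\,V_n(\eps)\le\psi(u)+\gamma$. Now let $\gamma\downarrow0$.

\paragraph{Part (ii).}
Take $\lambda=\eps_n/\kappa$ in~\eqref{eq:chernoff}. Since $\eta_n=o(\eps_n)$, a second-order expansion gives
\[
\Lambda_{\eps_n-\eta_n}(\lambda)=-(1+o(1))\lambda\eps_n+(1+o(1))\frac{\kappa\lambda^2}2=-(1+o(1))\frac{\eps_n^2}{2\kappa}.
\]
As $\sqrt n\,\lambda\to\infty$, we obtain $\log(\sqrt n\,\delta_n^*(\eps_n))\le-(1+o(1))n\eps_n^2/(2\kappa)$.

In the other direction, the static instance gives $\sqrt n\,\delta_n^*(\eps_n)\ge\PP(\sum_iG_i\ge\sqrt n)$. Fact~\ref{fact:kolmogorov}, applied with $y_n=\sqrt n+n(e^{\eps_n}-1)\sim n\eps_n$, provides the matching lower bound.

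To deduce~\eqref{eq:headline}, let $\ell_n=\log(1/(\sqrt n\,\delta_n))$, so that $\ell_n\to\infty$ and $\ell_n=o(n)$. For $\gamma\in(0,1)$, put $\eps_n^\pm=(1\pm\gamma)\sqrt{2\kappa\ell_n/n}$. We have just shown that $\log(\sqrt n\,\delta_n^*(\eps_n^\pm))\sim-(1\pm\gamma)^2\ell_n$. So $\delta_n^*(\eps_n^+)<\delta_n<\delta_n^*(\eps_n^-)$ for large $n$. Since $\delta^*_n$ is nonincreasing, $\eps_n^-\le\eps_n^*(\delta_n)\le\eps_n^+$.

\paragraph{Part (iii).}
For fixed $\lambda>0$, the map $\eps\mapsto\Lambda_\eps(\lambda)$ is continuous. Hence~\eqref{eq:chernoff} gives $\limsup\frac1n\log\delta_n^*(\eps)\le\Lambda_\eps(\lambda)$, and the infimum of the right side over $\lambda>0$ is $-I(\eps)$.

For the lower bound, consider $\sum_j\theta_j\E_{\nu_j}e^{\lambda G}$. It is linear in $\theta$ on the compact probability simplex, and convex and continuous in $\lambda\ge0$. By the minimax theorem, there is a $\theta$ such that $\nu=\sum_j\theta_j\nu_j$ satisfies
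\[
\inf_{\lambda\ge0}\E_\nu e^{\lambda G}=e^{-I(\eps)} .
\]
Consider the $\eps_0$-LDP randomizer that draws $j\sim\theta$ and reports $j$ together with the output of $W_j$. If it is used in every round, then~\eqref{eq:homog} holds with i.i.d.\ $G_i\sim\nu$. Thus $\delta_n^*(\eps)\ge x\,\PP(\sum_iG_i\ge nx)$ for all $x>0$. The law $\nu$ has negative mean, and it has a positive atom because $A>0$. Applying Fact~\ref{fact:cramer} and letting $x\downarrow0$ gives $\liminf\frac1n\log\delta_n^*(\eps)\ge-I(\eps)$.

It remains to invert $I$. The function $\Lambda_\eps$ vanishes at $0$, has slope $1-t<0$ there, and tends to infinity. It therefore attains its minimum at some $\lambda^*>0$. Raising $t$ to $t'=e^{\eps'}$ lowers every atom of every $\nu_j$ by at least $(t'-t)/q$ and leaves the masses unchanged. Hence
\[
I(\eps')\ge I(\eps)+\lambda^*(t'-t)/q>I(\eps).
\]
If $r=I(\eps)$, it follows that $\delta_n^*(\eps+\gamma)<e^{-nr}<\delta_n^*(\eps-\gamma)$ for each small $\gamma>0$ and all large $n$. So $\eps_n^*(e^{-nr})\to\eps$.

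\paragraph{Part (iv).}
Taylor's formula with integral remainder reads
\[
x^\alpha-1-\alpha(x-1)=\alpha(\alpha-1)\Big(\int_1^\infty s^{\alpha-2}(x-s)_+\,ds+\int_0^1s^{\alpha-2}(s-x)_+\,ds\Big).
\]
Put $x=P_0(z)/P_1(z)$, average under $P_1$, and substitute $s=e^{\pm\eps}$. This gives
\begin{equation}\label{eq:renyi}
e^{(\alpha-1)D_\alpha(P_0\|P_1)}-1=\alpha(\alpha-1)\int_0^{\eps_0}\Big(e^{(\alpha-1)\eps}H_\eps(P_0\|P_1)+e^{-\alpha\eps}H_\eps(P_1\|P_0)\Big)\,d\eps .
\end{equation}
The law $\nu_\star$ has range $A+B\le q^2$ and mean at most $-\eps$. So~\eqref{eq:multibound} and Hoeffding's inequality imply
\[
\sqrt n\,\delta_n^*(u/\sqrt n)\le\int_0^\infty e^{-2(y+u)^2/q^4}\,dy\le q^2e^{-2u^2/q^4}.
\]
Bound both divergences on the right of~\eqref{eq:renyi} by $\delta_n^*(\eps)$, and substitute $\eps=u/\sqrt n$. By part (i) and dominated convergence, $n$ times the resulting bound tends to
\[
2\alpha(\alpha-1)\int_0^\infty\psi(u)\,du=\frac{\alpha(\alpha-1)\kappa}2 .
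\]
In the static instance, both $\sqrt n\,H_{u/\sqrt n}(P_0\|P_1)$ and $\sqrt n\,H_{u/\sqrt n}(P_1\|P_0)$ tend to $\psi(u)$, because exchanging $x^0$ and $x^1$ leaves the limiting variance unchanged. That instance therefore attains the same limit. Taking logarithms in~\eqref{eq:renyi} and dividing by $\alpha-1$ completes the proof. \qed

\end{document}
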